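\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}
\title{Memory and the Onset of Infinite Avalanches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This letter proves that power law memory produces, without tuning, a
phase of finite avalanches with no exponential cutoff and a phase with
infinite avalanches.

In the counter model of Marsili and Caldarelli a site last updated $k$
steps ago is selected with weight $(k+1)^{-\alpha}$. For $d\ge2$,
infinite avalanches persist in large systems if and only if
$\alpha>2$. For $d=1$ they are absent up to $\alpha=3/2$, beyond the
numerical threshold $1.4$, and present for $\alpha>2$. They are present
for any $\alpha>3/2$ if the amplitude of the memory is small. In all
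these cases with infinite avalanches we find the exact avalanche
exponent and, for $d=1$, the memory exponents and the full scaling
function of the counters.
\end{abstract}
\maketitle

How a system can reach a critical state without tuning has been asked
since the introduction of self organized criticality (SOC)~\cite{BTW}.
Models driven by the extreme value of a random field, such as invasion
percolation~\cite{IP} and the Bak Sneppen model~\cite{BS}, are central
examples. The steady state of the latter was recently identified in
every dimension~\cite{Hen}.

Marsili and Caldarelli~\cite{MC}, later with Vendruscolo~\cite{MCV},
proposed that the essential ingredient of these models is memory. They
removed the disorder and kept only a selection probability that decays
as $k^{-\alpha}$ with the time $k$ since the last update. Ref.~\cite{MC}
assumes that the number of sites of age $k$ scales as $k^{-\beta}$ and
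treats successive selections as independent. It concludes that all
avalanches end when $\alpha+\beta<2$, and takes $\beta$ from
simulations. The random walk value $\beta=1/2$ would put the threshold
at $3/2$, while the data put it near $1.4$. We know of no rigorous
result on this model. Walks that jump back to earlier positions are well
understood when the kernel ignores later visits~\cite{BR,MU}. Here each
visit erases the previous one, and no closed master equation is
available.

In this letter we analyze the model with no scaling assumption. First we
dispose of small $\alpha$. Then we decompose the activity into
independent blocks. This step adapts the regeneration method for chains
with long memory~\cite{Lal,Ber,CFF}, whose usual summability condition
amounts here to $\alpha>2$. To go below this value we use the erasure of
old sites by the activity itself. With the blocks we solve the phase of
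infinite avalanches, and finally we show where that phase cannot exist.

The model lives on a torus of side $L\ge3$ with $V=L^d$ sites. Event $t$
selects a site $X_t$ and updates it with its neighbors, $z=2d+1$ sites
in all. The counter $k_i(t)$ is the time since the last update of site
$i$, so at most $z$ sites share a counter value. Then $X_{t+1}=i$ with
probability $w(k_i(t))/W_t$, where
\begin{equation}
w(0)=1,\qquad w(k)=a(k+1)^{-\alpha}\quad(k\ge1),\qquad
W_t=\sum_i w(k_i(t)).
\end{equation}
The amplitude satisfies $0<a\le1$. The original model has $d=a=1$.

From any configuration the activity can walk to the origin and follow a
fixed tour of the torus, each step having probability at least $1/V$.
Hence there is a unique steady state $P_L$, with mean $E_L$. Let $n_k(L)$
be the mean number of counters equal to $k$. By stationarity it is
nonincreasing in $k$. If $R(s,t)$ is the number of sites updated by
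events $s,\dots,t$, then
\begin{equation}
\bar R_L(t)=E_LR(0,t)=\sum_{k\le t}n_k(L).
\end{equation}
The memory exponents are defined by $T(L)=V^{-1}\sum_kkn_k(L)\sim
V^{1+\zeta}$ and $n_k\sim k^{-\beta}$.

The avalanche started by event $0$ ends at the first time $S\ge1$ such
that $X_S$ has not been updated by events $0,\dots,S-1$. We write
$N_\infty(L)=P_L(S=\infty)$ and $N_L(s)=P_L(S=s)\sim s^{-\tau}$.
Constants $c,C>0$ may depend on $d,\alpha,a$ but never on $L$, and
$\asymp$ means equality up to such constants.

\head{Theorem 1.} {\em If $0\le\alpha<1$, then $T(L)\asymp V$ and
$P_L(S>1)\asymp V^{\alpha-1}$ for large $L$.}

\head{Theorem 2.} {\em There is an absolute constant $C_0$ with the
following property. Suppose that $\alpha>2$, or that $d=1$ and
$\alpha\ge3/2+C_0a$. Then:

(i) $\inf_LN_\infty(L)>0$.

(ii) For large $s$ and $L\ge L_0(s)$, $N_L(s)\asymp s^{1/2-\alpha}$ if
$d=1$ and $N_L(s)\asymp s^{1-\alpha}$ if $d\ge3$. If $d=2$, then
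$cs^{1-\alpha}(\log s)^{-\alpha}\le N_L(s)\le Cs^{1-\alpha}$.

(iii) If $d=1$, there is $\sigma>0$ such that, as $L\to\infty$ and
$k/L^2\to x\in(0,\infty)$,
\begin{equation}
\sqrt k\,n_k(L)\to f(x)=4\sigma^2\sqrt x\sum_{j=1,3,5,\dots}
e^{-\pi^2j^2\sigma^2x/2},\qquad \frac{T(L)}{L^2}\to\frac1{6\sigma^2}.
\label{scal}
\end{equation}
Since $f(0+)=\sigma\sqrt{2/\pi}$, this gives $\beta=1/2$ and $\zeta=1$.}

\head{Theorem 3.} {\em Let $1\le\alpha\le3/2$ if $d=1$, and
$1\le\alpha\le2$ if $d\ge2$. For every amplitude,
\begin{equation}
\lim_{s\to\infty}\limsup_{L\to\infty}P_L(S>s)=0,
\label{tight}
\end{equation}
and in particular $N_\infty(L)\to0$. Yet, for all $L$, $P_L(S>s)\ge
\exp(-Cs^{2-\alpha})$ if $1<\alpha<2$, and $P_L(S>s)\ge cs^{-C}$ if
$\alpha=2$.}

\medskip
We begin with $\alpha<1$. Since at most $z$ sites share a counter,
$W_t\le CV^{1-\alpha}$. A site with counter $k$ is thus selected with
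probability at least $c(k+1)^{-\alpha}V^{\alpha-1}$, and $n_k\le
z\exp[-c(k/V)^{1-\alpha}]$. This gives $T(L)\le CV$, while $n_k\le z$
gives $T(L)\ge cV$. By convexity $W_t\ge aV(\bar k+1)^{-\alpha}$, where
$\bar k$ is the spatial average of the counters. Jensen's inequality then
gives $E_L(1/W_0)\le(T(L)+1)^\alpha/(aV)$. Hence
$P_L(S>1)=zE_L(1/W_0)\asymp V^{\alpha-1}$, which proves Theorem 1.

We turn to $\alpha>1$, where $z\le W_t\le C$. The {\em seed process} is
the dynamics started from a single event, all other sites having
infinite counter and zero weight. Its law is $\PP$ on $\ZZ^d$ and $\PP_L$
on the torus.

The selection rule can be realized so that older events never affect the
choice among younger ones. At time $t$ let $q_u$ be the number of sites
last updated by event $u\le t$, and call $u$ {\em alive} if $q_u>0$. Put
$W^u=\sum_{v=u}^tq_vw(t-v)$. Each event $u<t$ {\em rings} at time $t$
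with probability $w(t-u)$, independently of everything else. If it rings
it {\em calls} with probability $q_u/W^u\le1$. Event $t$ always calls.
We choose $X_{t+1}$ uniformly among the $q_u$ sites of the oldest caller.
An event $v<t$ fails to call with probability $W^{v+1}/W^v$. The product
of these ratios telescopes, so $u$ is the oldest caller with probability
$q_uw(t-u)/W_t$, as required.

Say that $t$ is a {\em renewal} if no event $u<t$ alive at time $t$ rings
at any time $\ge t$. Let $\mathcal F_t$ contain the counters up to time
$t$ and the rings before $t$. Since $\lambda(k)=\sum_{j\ge k}w(j)\asymp
k^{1-\alpha}$,
\begin{equation}
e^{-CM_t}\le P(t\hbox{ is a renewal}\mid\mathcal F_t)\le e^{-cM_t},
\qquad M_t=\sum_{i:\,k_i(t)\ge1}k_i(t)^{1-\alpha}.
\label{ren}
\end{equation}
Attach to each event the variables that decide its rings, its calls and
the choice among its sites. The path up to $t$, and whether $t$ is a
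renewal, depend only on the initial counters and on the variables of
events $u<t$. After a renewal the path and the later renewals are those
of the seed process driven by events $u\ge t$.

Renewals therefore cut the seed process into independent, identically
distributed {\em blocks}. A block has a duration $\theta\le\infty$ and a
symmetric displacement $\Delta$, set to zero if $\theta=\infty$. With
probability $\prod_{j\ge1}(1-w(j))>0$ the first event never rings. Then
$\theta=1$ and $\Delta$ is a step of the lazy simple random walk.
Conditioning on which blocks are of this kind shows that a sum
$\Sigma_j$ of $j$ displacements obeys
\begin{equation}
\max_y\PP(\Sigma_j=y)\le Cj^{-d/2}.
\label{loc}
\end{equation}
Put $\varphi(t)=\sqrt t$, $t/\log t$ or $t$ for $d=1$, $d=2$ or $d\ge3$.

\head{Lemma 1.} {\em Suppose $\EE\theta<\infty$ and let $\epsilon>0$.
For large $t$, with probability at least $1-\epsilon$, a run of
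$j=\lfloor\epsilon t/(2\EE\theta)\rfloor$ blocks lasts at most $t$ steps
and updates at least $c_\epsilon\varphi(t)$ sites.}

\medskip
Indeed, let $I$ count the ordered pairs of these blocks with the same
starting point. By (\ref{loc}), $\EE I\le Cj^2/\varphi(j)$. By the
Schwarz inequality there are at least $j^2/I$ distinct starting points.
Markov's inequality, applied to $I$ and to the duration, gives the lemma.

We also need the weight of an avalanche. Let $\kk$ be the counters at
time $0$, seen from $X_0$, and let $\xi$ be a seed path with total weight
$W_t^\xi$. Let $U_t$ be the sum of $w(k_i(0)+t)$ over the sites that
$\xi$ has not updated by time $t$. The probability that $S>s$ and that
the first $s$ steps follow $\xi$ is their probability under $\PP_L$ times
\begin{equation}
\Gamma_s(\kk,\xi)=\prod_{t<s}\frac{W_t^\xi}{W_t^\xi+U_t}.
\label{Gam}
\end{equation}
With $\Lambda_s=\sum_{t<s}U_t\le CM_0$ we have
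$e^{-\Lambda_s}\le\Gamma_s\le e^{-c\Lambda_s}$.

Let us now treat large $\alpha$. If $\alpha>2$, then $M_t\le C$. By
(\ref{ren}) every time is then a renewal with conditional probability at
least some $p>0$, and so $\EE\theta<\infty$ in all dimensions. For $d=1$
we need second moments, and we need them below $\alpha=2$.

On the ring we unroll positions. Each updated site carries a
representative in $\ZZ$, and a selected site gives the adjacent
representatives to its neighbors. The representatives used by a seed
process fill an interval that grows by at most one point per step. We
call its size the {\em width}, and denote by $\rho$ the width at time
$\theta$. As long as the width is at most $L$, the processes on the ring
and on $\ZZ$ coincide.

\head{Lemma 2.} {\em Let $d=1$, under the hypothesis of Theorem 2.

(a) The mean of $\theta+\rho^2$ is at most $C$, on $\ZZ$ and on every
ring.

(b) From any configuration of the ring, the mean time to a renewal is at
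most $CL^2$.

(c) $\bar R_L(t)\le C\sqrt t$ for $t\ge1$.}

\medskip
The proof is by induction on a time horizon $m\ge1$, and is the same on
$\ZZ$ and on a ring. Let $Q_m\ge1$ be the mean of $\theta\wedge m$ plus
the mean squared width at time $\theta\wedge m$.

{\em A stopped seed process.} Given $g,h\ge1$, let $\ell$ be the
smallest of $g$, $m$, and the time at which a seed process has covered
$[-h,h]$. Let $r$ be one plus its width at time $\ell$. We claim that,
with an absolute constant,
\begin{equation}
\EE(\ell+r^2)\le CQ_m\min(g,h\sqrt g).
\label{stop}
\end{equation}
Cut each block after $m$ steps, and give displacement zero to those with
$\theta>m$. Let $\nu$ be the number of blocks needed for the sums
$\Sigma_j$ to reach both $[h,\infty)$ and $(-\infty,-h]$. Time $\ell$
falls within the first $g\wedge\nu$ cut blocks. The width at that time is
at most twice the largest $|\Sigma_j|$ plus twice the largest width of
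one of these blocks. Wald's identity and Doob's inequality thus give
$\EE(\ell+r^2)\le CQ_m\EE(g\wedge\nu)$.

Since the steps are integers, $\nu$ is at most a sum of $2h$ copies of
the first time $\nu_1$ with $\Sigma_j>0$. Sparre Andersen's
identity~\cite{Fel} states that, for $0\le y<1$,
\[
\sum_{j\ge0}y^j\,\PP(\nu_1>j)=\exp\sum_{j\ge1}\frac{y^j}{j}\,
\PP(\Sigma_j\le0).
\]
By symmetry and (\ref{loc}), $\PP(\Sigma_j\le0)\le1/2+Cj^{-1/2}$, where
$C$ is absolute for $\alpha\ge3/2$. The right side is therefore at most
$C(1-y)^{-1/2}$. Taking $y=1-1/(2g)$ gives $\EE(g\wedge\nu_1)\le C\sqrt
g$, and (\ref{stop}) follows.

{\em Trials.} Start at a time $t_1$, with the updated sites represented
in an interval of $h_1$ points, and set the horizon at $t_1+m$. Trial $j$
begins at a time $t_j$, when the interval has $h=h_j$ points. Call
{\em old} the events earlier than $t_j$ that are alive at $t_j$. There
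are at most $h$ of them. Let $t_j+G-1$ be the first time $\ge t_j$ at
which an old event rings.

If $G=\infty$, then $t_j$ is a renewal. We stop and put $\ell=r=0$.
Otherwise the path agrees, up to time $t_j+G-1$, with a seed process that
is independent of $G$ and of the past. Stop this seed process after $G$
steps, on covering $[-h,h]$, or at the horizon, whichever comes first.
Define $\ell$ and $r$ as above and put $t_{j+1}=t_j+\ell$. The procedure
ends if $t_{j+1}$ is the horizon.

We have $h_{j+1}\le h+r$, and at most $r$ of the events in
$[t_j,t_{j+1})$ are alive at $t_{j+1}$. If the trial ends by covering
with $\ell<G$, all old events are dead. If $\ell=G$, only rings before
$t_{j+1}$ have been examined. In both cases the future rings of the
living events keep their original law. Given the past and a finite $G$,
the bound (\ref{stop}) holds with $g=G$.

{\em Small amplitude.} Put $\eta=a/(\alpha-3/2)$. Give a ring of an old
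event at time $t_j+s-1$ the cost $\sqrt s$, and let $\Psi_j$ be the
expected total cost given the past. An old event of age $k\ge1$
contributes
\[
\sum_{s\ge1}w(k+s-1)\sqrt s\le\eta,
\]
and this sum decreases with $k$. Let $\Psi_j-D$ be the contribution of
the same events to $\Psi_{j+1}$, with $\Psi_{j+1}=0$ if the procedure has
ended. Then
\begin{equation}
0\le D\le\Psi_j,\qquad \Psi_{j+1}\le\Psi_j-D+\eta r,\qquad
ED\ge\gamma=E(\sqrt G;\,G<\infty),
\label{drift}
\end{equation}
all means being conditional on the past. The last inequality holds
because the first ring costs $\sqrt G$ and is removed, while every later
ring has its cost lowered or removed.

Let $Y=Y_j=h_j+\Psi_j/\eta$, so that $h_j\le Y\le2h_j$. Then
$Y_{j+1}\le Y-D/\eta+2r$ with $0\le D/\eta\le Y$, and hence
\[
Y_{j+1}^2\le Y^2-YD/\eta+4Yr+4r^2.
\]
The first bound in (\ref{stop}) gives $Er\le CQ_m\gamma$, and the second
gives $E(\ell+r^2)\le CQ_mh\gamma$. Thus, with $C_1$ absolute,
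\begin{equation}
E(Y_{j+1}^2+\ell)\le Y^2-\gamma Y\,(1/\eta-C_1Q_m).
\label{lyap}
\end{equation}
If $C_1Q_m\le1/\eta$, summing over trials bounds the mean elapsed time
plus the mean squared final width by $4h_1^2$.

The procedure ends at a renewal or at the horizon. For a seed process
take $t_1=1$ and $h_1\le4$, which gives $Q_{m+1}\le65$. Since
$Q_1\le17$, induction yields $Q_m\le65$ for all $m$ as soon as
$1/\eta\ge65C_1$. Letting $m\to\infty$ proves (a), and taking $h_1=L$
proves (b).

{\em Any amplitude and $\alpha>2$.} Now $P(G=\infty)\ge p$ and
$P(G=s)\le hw(s)$. Also $\ell\le G$ and $r\le5G$. Put
$\epsilon_K=\sum_{s>K}sw(s)$, which tends to zero. Splitting at $G=K$
gives, for every $K\ge1$,
\begin{equation}
E\ell,\ Er\le5K+5\epsilon_Kh,\qquad
E(\ell+r^2)\le CK^2+CQ_m\epsilon_Kh.
\label{split}
\end{equation}
In the first bound fix $K$ with $5\epsilon_K\le p/4$. Set to zero the
$h_j$ that follow the final one. Trial $j$ takes place with probability
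at most $(1-p)^{j-1}$, so the unconditional means satisfy
\begin{align*}
Eh_{j+1}&\le(1-p/2)Eh_j+C(1-p)^{j-1},\\
Eh_{j+1}^2&\le(1-p/2)Eh_j^2+CEh_j+Er_j^2.
\end{align*}
The first line gives $\sum_jEh_j\le Ch_1$. Hence $\sum_jE\ell_j\le
Ch_1$, which proves (b). The second line gives $\sum_jEh_j^2\le
Ch_1^2+C\sum_jEr_j^2$. For a seed process, the second bound in
(\ref{split}), with a new $K$, now gives $Q_{m+1}\le
CK^2+C\epsilon_KQ_m$. Choosing $C\epsilon_K\le1/2$ proves (a).

{\em The range in the steady state.} Run the trials from $t_1=0$ to the
horizon $t$, without the covering rule. Follow the last one up to time
$t$ even if $G=\infty$. Then $R(0,t)\le\sum_jr_j$, and (a) and
(\ref{stop}) give $E(r_j|G_j)\le C\sqrt{G_j\wedge t}$. For $\alpha>2$ the
mean number of trials is at most $1/p$, and (c) follows.

For small $\eta$, count in $\Psi_j$ only the rings before time $t$. Let
$Z<\infty$ be the mean of $\sum r_j$ over the trials ended by such a
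ring. Summing (\ref{drift}) over trials gives $Z\le C(E_L\Psi_1+\eta
Z)$. Separating the ages up to $t$ from the larger ones, and using
$tn_t\le\bar R_L(t)$,
\[
E_L\Psi_1\le\eta\bar R_L(t)+n_t\,t^{3/2}\lambda(t+1)\le2\eta\bar R_L(t).
\]
For small $\eta$ we obtain $\bar R_L(t)\le C\sqrt t+C\eta\bar R_L(t)$.
These constants are absolute, so (c) holds when $1/\eta$ exceeds an
absolute constant $C_0\ge65C_1$. This proves Lemma 2.

We can now prove Theorem 2. For $d=1$, Lemma 2(c) and monotonicity give
$n_k\le Ck^{-1/2}$. For $d\ge2$ we use $n_k\le z$. In both cases
$E_LM_0\le C$. A renewal at time $0$ starts an infinite avalanche, so
(\ref{ren}) and Jensen's inequality give (i). If $S=s$, the site selected
at step $s$ has counter at least $s$. Hence $N_L(s)\le\sum_{k\ge
s}n_kw(k)$, which gives the upper bounds in (ii).

For the remaining claims we show that the first renewal $t_*\ge0$ in the
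steady state is tight, uniformly in $L$. Call $t$ {\em quiet} if no
earlier event alive at $t$ rings during $[t,t+m)$. This is decided by
$\mathcal F_{t+m}$ and has probability at least $e^{-CM_t}$ given
$\mathcal F_t$. The probability that $t$ is quiet but not a renewal is at
most $\delta_m=\sup_L\sum_{k\ge1}n_k\lambda(k+m)$, which tends to zero.
Consider the $J$ times $0,m,\dots,(J-1)m$. Except with probability $C/A$,
at least half of them have $M_t\le A$. Therefore
\[
P_L(t_*>Jm)\le C/A+(1-e^{-CA})^{J/2}+J\delta_m,
\]
which is small if we choose $A$, then $J$, then $m$ large.

After $t_*$ the path is a seed process. By Lemma 1 and stationarity,
$R(-t,0)\ge c\varphi(t)$ with probability at least $3/4$, for large $t$
and $L\ge L_0(t)$. Take $\kk$ stationary and $\xi$ an independent seed
path. By (\ref{Gam}),
\[
N_L(s+1)\ge c\,E\big(e^{-CM_0}U_s\big),\qquad
U_s\ge\big[R(-t,0)-R_\xi(0,s)\big]\,w(t+s).
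\]
Here $R_\xi(0,s)\le z(s+1)$ always. For $d=1$, (\ref{stop}) gives
$R_\xi(0,s)\le C\sqrt s$ with probability at least $3/4$. Choose $t$ near
$Ks$, or near $Ks\log s$ if $d=2$, with $K$ large. With probability at
least $1/2$ the bracket then exceeds $\sqrt s$ if $d=1$ and $s$ if
$d\ge2$. Since $M_0\le C$ with probability at least $3/4$, the lower
bounds in (ii) follow.

For (iii) put $\sigma^2=\EE\Delta^2/\EE\theta$, computed on $\ZZ$. By
Lemma 2(a), $L^2\PP(\rho>L)\to0$. So with probability tending to one the
first $O(L^2)$ blocks after $t_*$ are the same on the ring as on $\ZZ$,
and their largest width is $o(L)$. Apply Donsker's theorem to the
displacements and the law of large numbers to the durations. Then
$R(0,xL^2)/L$ converges in law to $\min(1,\mathcal R_x)$, where
$\mathcal R_x$ is the range up to time $x$ of a Brownian motion of
variance $\sigma^2$.

The mean of $(1-\mathcal R_x)^+$ is the probability that this motion,
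started uniformly in $(0,1)$, has not left the interval by time $x$. Thus
\[
1-\frac{\bar R_L(xL^2)}{L}\to\Phi(x)=\frac8{\pi^2}\sum_{j=1,3,\dots}
j^{-2}e^{-\pi^2j^2\sigma^2x/2}.
\]
Since $\bar R_L$ is concave, its slopes converge too. This gives
$Ln_k\to-\Phi'(x)$, the first limit in (\ref{scal}).

By Lemma 2(b) and the same Brownian limit, there is $K$ such that from
any configuration the whole ring is updated within $KL^2$ steps with
probability at least $1/2$. Hence $1-\bar R_L(t)/L\le2^{-\lfloor
t/KL^2\rfloor}$. Dominated convergence in $T(L)=\sum_{t\ge0}[1-\bar
R_L(t)/L]$ gives $T(L)/L^2\to\int_0^\infty\Phi=1/(6\sigma^2)$. This
proves Theorem 2.

We come to the intermediate range of Theorem 3, taking $\alpha>1$ first.
The lower bounds follow from (\ref{Gam}) and $U_t\le z\lambda(t+1)$. The
proof of (\ref{tight}) has two steps. The first shows that renewals are
rare, because frequent renewals would spread the activity over too many
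sites. The second shows that an avalanche cannot survive by erasing these
sites before they are selected.

{\em Renewals are rare.} Suppose that $\EE\theta<\infty$ on $\ZZ^d$.
Summing over dyadic scales,
\[
M_t\ge c\sum_{l:\,2^l\le t}2^{l(1-\alpha)}\big[R(t-2^l,t)-z\big].
\]
Take for $t$ the $j$th renewal, and apply Lemma 1 to the blocks just
before it. For each large $l$, and $j$ large enough, $R(t-2^l,t)\ge
c_\epsilon\varphi(2^l)$ with probability at least $1-\epsilon$. The
series $\sum_l2^{l(1-\alpha)}\varphi(2^l)$ diverges exactly when
$\alpha\le3/2$ for $d=1$, and $\alpha\le2$ for $d\ge2$. By Markov's
inequality the successful scales carry half of any given partial sum with
probability at least $1-2\epsilon$. So $M_t$ at the $j$th renewal tends
to infinity in probability.

For every $A$, the mean number of renewals $t<s$ with $M_t>A$ is then
asymptotic to $s/\EE\theta$. By (\ref{ren}) it is also at most
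$se^{-cA}$, which is absurd for large $A$. Hence $\EE\theta=\infty$, and
the mean number of renewals before $s$ is $o(s)$. The lower bound in
(\ref{ren}) now gives
\begin{equation}
\sum_{t<s}\PP(M_t\le A)=o(s)\qquad\hbox{for every }A.
\label{rare}
\end{equation}

{\em Long avalanches would make renewals frequent.} If (\ref{tight})
fails, there is $\delta>0$ such that for every $s$ some $L>2s+3$ has
$P_L(S>s)\ge\delta$. Put $\epsilon=\delta^2/4$. For $z<j\le V$ let
$k_{(j)}$ be the $j$th smallest counter at time $0$, that is, the least
$k$ with $R(-k,0)\ge j$. Let $H_j$ be the least $t$ with $R(0,t)\ge j$.
In the steady state the future is rarely much faster than the past:
\begin{equation}
P_L\big(H_j<\epsilon k_{(j)}\big)\le\epsilon.
\label{max}
\end{equation}
To see this, call a time {\em fast} if this event holds when shifted to
it. Let $u_1$ be the first fast time $\ge0$, and $u_{i+1}$ the first fast
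time $\ge u_i+H_j(u_i)$. At least $j$ sites are updated in
$[u_i,u_{i+1}]$. So $k_{(j)}(u_{i+1})\le u_{i+1}-u_i$, and hence
$H_j(u_{i+1})<\epsilon(u_{i+1}-u_i)$. The intervals $[u_i,u_i+H_j(u_i))$
cover all fast times and have density at most $\epsilon$. The ergodic
theorem gives (\ref{max}).

Now take $k_{(j)}$ from $\kk$ and $H_j$ from a seed path $\xi$. Removing
the youngest sites lowers the weight most, so $U_t\ge\sum_{j:\,H_j>t}
w(k_{(j)}+t)$. Therefore $\Lambda_s\ge c\sum_jb_j$, where
\[
b_j(\kk,\xi)=\min(H_j,k_{(j)})\,k_{(j)}^{-\alpha}\,
\mathbf 1\{k_{(j)}\le s\}.
\]
Since $\Gamma_s\le e^{-c\Lambda_s}$, we obtain
\begin{equation}
\Gamma_s(\kk,\xi)\sum_jb_j(\kk,\xi)\le C.
\label{sum}
\end{equation}

Introduce a second past $\kk'$. Call $(\kk',\xi)$ {\em $j$-good} if
$H_j\ge\epsilon\min(k'_{(j)},s)$. For such a pair, and for $k_{(j)}\le s$,
\begin{equation}
\epsilon\,k_{(j)}^{1-\alpha}\le b_j(\kk,\xi)+b_j(\kk',\xi).
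\label{swap}
\end{equation}
Indeed, if $H_j\ge\epsilon k_{(j)}$ the first term suffices. Otherwise
goodness forces $k'_{(j)}<k_{(j)}$ and $H_j\ge\epsilon k'_{(j)}$, so the
second term suffices.

Fix $\kk$ and consider the measure
\[
\Gamma_s(\kk,\xi)\,\Gamma_s(\kk',\xi)\,P_L(d\kk')\,\PP_L(d\xi),
\]
whose total mass we call $\kappa(\kk)\le1$. By (\ref{Gam}) and
(\ref{max}), the pairs that are not $j$-good have mass at most
$\epsilon$. Integrate (\ref{swap}) over the good pairs, sum over $j$, and
use (\ref{sum}) for both pasts. This gives
\begin{equation}
\epsilon\,(\kappa-\epsilon)\,M^{(s)}\le C,\qquad
M^{(s)}=\sum_{i:\,1\le k_i(0)\le s}k_i(0)^{1-\alpha}.
\label{Ms}
\end{equation}

By the Schwarz inequality $E_L\kappa\ge P_L(S>s)^2\ge4\epsilon$. So
$\kappa\ge2\epsilon$ with probability at least $2\epsilon$. Moreover
$P_L(S>s|\kk)\ge\kappa$. With $A=C/\epsilon^2$, the event $\mathcal
E_0=\{S>s,\ M^{(s)}\le A\}$ thus has probability at least $4\epsilon^2$.
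Let $\mathcal E_t$ be its shift by $t$. The Schwarz inequality for
$\sum_{t<s}\mathbf 1_{\mathcal E_t}$ gives
\[
(4\epsilon^2s)^2\le2s\sum_{t<s}P_L(\mathcal E_0\cap\mathcal E_t)
\le2s\sum_{t<s}\PP(M_t\le A).
\]
For the last step, note that on $\mathcal E_0\cap\mathcal E_t$ the
avalanche started at $0$ follows a seed path with $M_t\le A$. By
(\ref{Gam}) its law is dominated by $\PP_L$, which agrees with $\PP$ for
$s$ steps. Since $\epsilon$ and $A$ do not depend on $s$, this
contradicts (\ref{rare}).

For $\alpha=1$ the second step alone suffices, and the formula
(\ref{Gam}) is unchanged. We have $\Gamma_s\sum_{t<s}U_t/W^\xi_t\le1$,
and $W_t^\xi<j$ for $t<H_j$. So (\ref{sum}) holds with $b_j/j$ in place
of $b_j$. Then (\ref{Ms}) bounds $\sum_{z<j\le R(-s,0)}1/j$, and hence
$R(-s,0)$, when $\kappa\ge2\epsilon$. As before we get
$\sum_{t<s}\PP(R(0,t)\le A')\ge cs$ for some $A'$. This is impossible:
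while the range is at most $A'$, each step to the right has probability
at least $1/A'$, so the range exceeds $A'$ almost surely. This proves
Theorem 3.

Table~\ref{tab1} collects the results, which can be compared with the
simulations of Ref.~\cite{MC}. There $N_\infty$ was seen to become
positive near $\alpha=1.4$. By Theorem 3, any positive value measured at
$\alpha\le3/2$ is a finite size effect. At $\alpha=2.5$ the measured
$\beta=0.510\pm0.005$ and $\zeta=1.06\pm0.02$ are to be replaced by the
exact values $1/2$ and $1$. These two exponents are constant throughout
the range of Theorem 2 for $d=1$, while $\tau=\alpha-1/2$ varies
continuously. At small amplitude $\tau$ approaches $1$ near the
threshold, the value that Ref.~\cite{MC} anticipated from the
normalization of the avalanche distribution.

For $d\ge2$ the threshold is exactly $2$. For $d=1$ it is located between
$3/2$ and $\min(2,3/2+C_0a)$, so no bound larger than $3/2$ can hold for
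all amplitudes. Two questions remain open. We have not decided whether
infinite avalanches occur for $d=a=1$ and $3/2<\alpha\le2$. In the range
of Theorem 3 we have not determined $\beta$, $\zeta$ or the precise tail
of the avalanches. For $1<\alpha<2$ our bounds there allow a stretched
exponential as well as a power law.

\begin{table}
\caption{Proved behavior as $L\to\infty$. For $d=2$ the exponent $\tau$
holds up to a logarithmic factor.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{clll}
$d$ & range of $\alpha$ & avalanches & exponents\\
\hline
any & $\alpha<1$ & end at once & $\zeta=0$\\
$1$ & $1<\alpha\le3/2$ & finite, no exponential cutoff & \\
$\ge2$ & $1<\alpha\le2$ & finite, no exponential cutoff & \\
$1$ & $\alpha>2$ or $\alpha\ge3/2+C_0a$ & $N_\infty>0$ &
$\tau=\alpha-1/2$, $\beta=1/2$, $\zeta=1$\\
$\ge2$ & $\alpha>2$ & $N_\infty>0$ & $\tau=\alpha-1$\\
\end{tabular}
\end{ruledtabular}
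\end{table}

\end{document}
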